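\documentclass[reqno,11pt]{amsart}
\usepackage[paper=letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathbbol}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\boldsymbol{a}}
\newcommand{\B}{\boldsymbol{b}}
\newcommand{\X}{\boldsymbol{x}}
\newcommand{\Y}{\boldsymbol{y}}
\newcommand{\Z}{\boldsymbol{z}}
\newcommand{\Zbar}{\overline{\Z}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\sqf}{\mathbb{f}}
\newcommand{\sqF}{\mathbb{F}}
\newcommand{\diff}{\mathrm{d}}

\title{Orthogonality of spin $q$-Whittaker polynomials by residues}
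\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mucciconi proved that the inhomogeneous spin $q$-Whittaker polynomials are orthogonal for a Sklyanin-type weight on the torus. We give a short proof of this theorem, including the norms, by shrinking the torus and collecting residues. The branching rule shows that all residues vanish unless one partition contains the other, and that a single residue survives when the partitions are equal. The only property of the polynomials that we use, besides their definition, is that they are symmetric.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Context}

Borodin and Wheeler \cite{BW21} constructed from an integrable vertex model a deformation of the $t=0$ Macdonald polynomials, called the spin $q$-Whittaker polynomials. Mucciconi and Petrov \cite{MP22} studied a variant and conjectured that it is orthogonal on the torus. Borodin and Korotkikh \cite{BK24} then introduced a version with two sequences of parameters, and Mucciconi \cite{Muc25} proved the orthogonality in this generality.

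The proof in \cite{Muc25}, which is the only one we know of, draws on much of the theory. It combines the Cauchy identity of \cite{Kor24}, the dual Cauchy identity of \cite{BK24}, the orthogonality of spin Hall--Littlewood functions \cite{BP18} and that of $q$-Whittaker polynomials \cite{Mac95} into an infinite linear system for the scalar products. Two eigenrelations, deduced from eigenrelations for spin Hall--Littlewood functions, make the system finite, and a perturbation argument solves it.

In this paper we compute the integral directly and need none of these results. When the torus is shrunk, $n-1$ of the $n$ variables stop at poles of the weight, and the last one takes a constant term at the origin. At those poles the branching rule bounds the order of the polynomials in the last variable. This leaves at most one constant term to compute, and each of the two polynomials contributes to it through a single Gelfand--Tsetlin pattern.

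Both steps have precedents. Residue expansions of multivariate $q$-beta integrals are a standard tool; see for instance \cite{Gus94,Sto00}. The poles we meet are Korotkikh's interpolation nodes \cite{Kor24}, and our order bounds are a form of his vanishing property; see Remark~\ref{rem:credit}. What we add is the observation that these bounds exactly balance the zero of the residual weight at the origin.

\subsection{Inhomogeneous spin $q$-Whittaker polynomials}

We follow the conventions of \cite{Muc25}; standard notation is recalled in Section~\ref{subs:notation}. The parameters $q,a_1,a_2,\dots,b_1,b_2,\dots$ are complex numbers of modulus less than $1$.

\begin{definition}\label{def:sqW}
For $\lambda\in\mathbb{Y}_n$ and $\mu\in\mathbb{Y}_{n-1}$ with $\mu\preceq\lambda$, let
\begin{equation}
\sqF_{\lambda/\mu}(x|\A_n,\B_n)=x^{|\lambda|-|\mu|}\prod_{r=1}^n
\frac{(a_r/x)_{\lambda_r-\mu_r}\,(b_rx)_{\mu_r-\lambda_{r+1}}\,(q)_{\lambda_r-\lambda_{r+1}}}
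{(q)_{\lambda_r-\mu_r}\,(q)_{\mu_r-\lambda_{r+1}}\,(a_rb_r)_{\lambda_r-\lambda_{r+1}}}.
\end{equation}
Starting from $\sqF_\varnothing=1$ in zero variables, set
\begin{equation}\label{eq:branching}
\sqF_\lambda(\X_n|\A_n,\B_n)=\sum_{\mu\in\mathbb{Y}_{n-1}:\,\mu\preceq\lambda}
\sqF_\mu(\X_{n-1}|\tau\A_n,\B_{n-1})\,\sqF_{\lambda/\mu}(x_n|\A_n,\B_n),
\end{equation}
and let $\sqf_\lambda(\X_n|\A_{n-1},\B_{n-1})=\sqF_\lambda(\X_n|\A_n,\B_n)\big|_{a_n=0}$, which does not depend on $b_n$.
\end{definition}

We quote one result from the literature.

\begin{proposition}[\cite{BK24}]\label{prop:symmetry}
The polynomials $\sqF_\lambda(\X_n|\A_n,\B_n)$, and therefore also the polynomials $\sqf_\lambda(\X_n|\A_{n-1},\B_{n-1})$, are symmetric in $x_1,\dots,x_n$.
\end{proposition}

\begin{remark}
For $a_i=s_i\xi_i$ and $b_i=s_i/\xi_i$, our $\sqF_\lambda$ is the polynomial $\sqF_\lambda(\X_n|\Xi,\mathsf{S})$ of \cite{BK24} multiplied by $\prod_{i\ge1}(-\xi_{i-1})^{\lambda_i}$. Symmetry passes from generic parameters to all parameters by continuity.
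\end{remark}

\subsection{Main results}

Fix $n\ge1$ and abbreviate $\A=\A_{n-1}$, $\B=\B_{n-1}$, $\Z=\Z_n$. For finite lists $\X,\Y$ let $H_q(\X;\Y)=\prod_{i,j}1/(x_iy_j)_\infty$. With $\mathbb{T}$ the unit circle, put
\begin{equation}\label{eq:I}
I(g)=\frac1{n!}\int_{\mathbb{T}^n}g(\Z)\,H_q(\Zbar;\A)\,H_q(\Z;\B)
\prod_{1\le i\ne j\le n}(z_i/z_j)_\infty\prod_{i=1}^n\frac{\diff z_i}{2\pi\mathrm{i}z_i}.
\end{equation}
The scalar product of \cite{Muc25} is
\begin{equation}\label{eq:scalar}
\langle\!\langle f\,|\,g\rangle\!\rangle_n
=\frac{\prod_{r=1}^{n-1}(a_rb_r)_\infty}{H_q(\A;\B)}\;I\big(f(\Z)\,g(\Zbar)\big).
\end{equation}
Our purpose is to give a new proof of the following statement.

\begin{theorem}[{\cite[Theorem 1.1]{Muc25}}]\label{thm:main}
For all $\lambda,\mu\in\mathbb{Y}_n$,
\begin{equation}\label{eq:main}
\big\langle\!\big\langle\,\sqf_\lambda(\Z|\A,\B)\,\big|\,\sqf_\mu(\Z|\B,\A)\,\big\rangle\!\big\rangle_n
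=\mathbf{1}_{\lambda=\mu}\prod_{r=1}^{n-1}\frac{(a_rb_r)_\infty}{(q)_\infty}\,
\frac{(q)_{\lambda_r-\lambda_{r+1}}}{(a_rb_r)_{\lambda_r-\lambda_{r+1}}}.
\end{equation}
\end{theorem}

The two basis theorems of \cite{Muc25} then follow by counting dimensions.

\begin{corollary}[{\cite[Theorems 1.2 and 1.3]{Muc25}}]\label{cor:basis}
Each of the families $\{\sqf_\lambda(\X_n|\A,\B)\}_{\lambda\in\mathbb{Y}_n}$ and $\{\sqF_\lambda(\X_n|\A_n,\B_n)\}_{\lambda\in\mathbb{Y}_n}$ is a basis of the space of symmetric polynomials in $n$ variables.
\end{corollary}

\subsection{Layout of the paper}
Section~\ref{sec:specializations} studies the polynomials at the poles of the weight, and Section~\ref{sec:residues} expands $I(g)$ over these poles. The two are combined in Section~\ref{sec:proofs}. Section~\ref{sec:conclusion} comments on the $q$-Whittaker case.

\subsection{Notation}\label{subs:notation}

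We write $\X_n=(x_1,\dots,x_n)$, $\overline{\X}_n=(x_1^{-1},\dots,x_n^{-1})$ and $\tau\X_n=(x_2,\dots,x_n)$. The set of partitions with at most $n$ nonzero parts is $\mathbb{Y}_n$. Partitions are padded with zeros, $|\lambda|=\sum_i\lambda_i$, and the interlacing relation $\mu\preceq\lambda$ means that $\lambda_i\ge\mu_i\ge\lambda_{i+1}$ for all $i$. We omit the base of $q$-Pochhammer symbols:
\[
(u)_m=\prod_{0\le i<m}(1-uq^i),\qquad m\in\mathbb{Z}_{\ge0}\cup\{\infty\}.
\]
Thus $(q^{-k})_m=0$ whenever $k$ is an integer with $0\le k<m$. In products over $r$ or $s$ with no stated range, these indices run over $1,\dots,n-1$. The constant term of a Laurent expansion at $z=0$ is denoted by $[z^0]$.

\section{Specializations}\label{sec:specializations}

In this section and the next we assume that
\begin{equation}\label{eq:generic}
0<q<1,\qquad q<|a_r|<1\ \text{ for all } r,\qquad a_1,\dots,a_{n-1}\ \text{ are distinct}.
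\end{equation}
In particular $a_r/a_s\notin q^{\mathbb{Z}}$ for $r\ne s$. To a vector $\bk\in\mathbb{Z}_{\ge0}^{n-1}$ we attach
\begin{equation}
\bp=(p_1,\dots,p_{n-1}),\quad p_r=a_rq^{k_r},
\qquad\text{and}\qquad K_r=k_r+\dots+k_{n-1},\quad K_n=0.
\end{equation}

\subsection{Gelfand--Tsetlin patterns}

Iterating \eqref{eq:branching} with $a_n=0$ gives a sum over patterns $\nu^1\preceq\dots\preceq\nu^n=\lambda$ with $\nu^j\in\mathbb{Y}_j$, namely
\begin{equation}\label{eq:GT}
\sqf_\lambda(\X_n|\A,\B)=\sum_{\nu}x_1^{\nu^1_1}\,w_2\cdots w_n,
\end{equation}
where
\begin{equation}\label{eq:w}
w_j=x_j^{|\nu^j|-|\nu^{j-1}|}\prod_{i=1}^{j-1}
\frac{(a_{n-j+i}/x_j)_{\nu^j_i-\nu^{j-1}_i}\;(b_ix_j)_{\nu^{j-1}_i-\nu^j_{i+1}}\;(q)_{\nu^j_i-\nu^j_{i+1}}}
{(q)_{\nu^j_i-\nu^{j-1}_i}\;(q)_{\nu^{j-1}_i-\nu^j_{i+1}}\;(a_{n-j+i}b_i)_{\nu^j_i-\nu^j_{i+1}}}.
\end{equation}
The variable $x_1$ enters only through the monomial $x_1^{\nu^1_1}$, and $\lambda_n\le\nu^1_1\le\lambda_1$.

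\subsection{Behavior at the origin}

Consider the Laurent polynomials in one variable
\begin{equation}
U_{\lambda,\bk}(z)=\sqf_\lambda(z,\bp\,|\A,\B),\qquad
V_{\lambda,\bk}(z)=\sqf_\lambda(z^{-1},\overline{\bp}\,|\B,\A).
\end{equation}

\begin{lemma}\label{lem:order}
For every $r\in\{1,\dots,n\}$ we have, as $z\to0$,
\[
U_{\lambda,\bk}(z)=O\big(z^{\lambda_r-K_r}\big),\qquad
z^{K_1}V_{\lambda,\bk}(z)=O\big(z^{-(\lambda_r-K_r)}\big).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:symmetry} we may compute $U_{\lambda,\bk}$ from \eqref{eq:GT} with $x_1=z$, with $x_j=p_{n-j+r}$ for $r<j\le n$, and with $p_1,\dots,p_{r-1}$ in the remaining places. For $j>r$, the factor $i=r$ of $w_j$ then contains $(q^{-k_{n-j+r}})_{\nu^j_r-\nu^{j-1}_r}$. So a pattern of nonzero weight satisfies
\begin{equation}\label{eq:stepU}
\nu^j_r-\nu^{j-1}_r\le k_{n-j+r}\qquad(r<j\le n).
\end{equation}
Summing over $j$ and using interlacing, we get $\nu^1_1\ge\nu^r_r\ge\lambda_r-K_r$. This is the first bound.

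To compute $V_{\lambda,\bk}$, exchange $\A$ and $\B$ in \eqref{eq:w} and take $x_1=1/z$ and $x_{s+1}=1/p_s$. The factor $i=s$ of $w_{s+1}$ contains $(q^{-k_s})_{\nu^s_s-\nu^{s+1}_{s+1}}$. So a pattern of nonzero weight satisfies
\begin{equation}\label{eq:stepV}
\nu^s_s-\nu^{s+1}_{s+1}\le k_s\qquad(1\le s<n).
\end{equation}
Summing over $s<r$ and using $\nu^r_r\le\lambda_r$, we get $\nu^1_1\le\lambda_r+K_1-K_r$. This is the second bound.
\end{proof}

\begin{lemma}\label{lem:leading}
If $k_r=\lambda_r-\lambda_{r+1}$ for $r=1,\dots,n-1$, then
\begin{equation}\label{eq:leading}
\lim_{z\to0}z^{K_1}U_{\lambda,\bk}(z)V_{\lambda,\bk}(z)
=\prod_r\frac{p_r^{k_r}(q^{-k_r})_{k_r}}{(a_rb_r)_{k_r}}\;\prod_{r,s}\frac{(a_r/p_s)_{k_r}}{(a_rb_s)_{k_r}}.
\end{equation}
\end{lemma}

\begin{proof}
Here $K_1=\lambda_1-\lambda_n$. Hence only the patterns with $\nu^1_1=\lambda_n$ in $U_{\lambda,\bk}$, and those with $\nu^1_1=\lambda_1$ in $V_{\lambda,\bk}$, contribute to the limit. We place the variables as in the previous proof, taking $r=1$ there.

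In $U_{\lambda,\bk}$, the condition $\nu^1_1=\lambda_n$ forces equality throughout \eqref{eq:stepU}, so $\nu^j_1=\lambda_{n-j+1}$ for all $j$. Interlacing gives $\nu^{j-i+1}_1\ge\nu^j_i\ge\lambda_{n-j+i}$, and therefore $\nu^j_i=\lambda_{n-j+i}$. For this single pattern,
\begin{equation}\label{eq:wU}
w_{n-s+1}=p_s^{\lambda_s}\prod_{r=s}^{n-1}\frac{(a_r/p_s)_{k_r}}{(a_rb_{r-s+1})_{k_r}}\qquad(1\le s<n).
\end{equation}
In $V_{\lambda,\bk}$, the condition $\nu^1_1=\lambda_1$ forces equality throughout \eqref{eq:stepV}, so $\nu^i_i=\lambda_i$ for all $i$. Interlacing gives $\nu^i_i\le\nu^j_i\le\lambda_i$, and therefore $\nu^j_i=\lambda_i$. For this single pattern,
\begin{equation}\label{eq:wV}
w_{s+1}=p_s^{-\lambda_{s+1}}\prod_{r=1}^{s}\frac{(a_r/p_s)_{k_r}}{(a_rb_{n-1-s+r})_{k_r}}\qquad(1\le s<n).
\end{equation}
Multiply \eqref{eq:wU} and \eqref{eq:wV} over all $s$. For fixed $r$, the indices of $p$ and of $b$ each run through $1,\dots,r$ in \eqref{eq:wU} and through $r,\dots,n-1$ in \eqref{eq:wV}. Thus the index $r$ occurs twice and every other index once. Since $a_r/p_r=q^{-k_r}$, we obtain \eqref{eq:leading}.
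\end{proof}

\begin{remark}\label{rem:credit}
Korotkikh \cite{Kor24} showed that $\sqF_\lambda$ vanishes at $(a_1q^{\mu_1-\mu_2},\dots,a_nq^{\mu_n})$ unless $\lambda_i\le\mu_i$ for all $i$, and he computed its value for $\mu=\lambda$. Our statements about $U_{\lambda,\bk}$ reduce to these facts when $\lambda_n=0$ and $z=0$. The statements about $V_{\lambda,\bk}$ are their mirror images under the reverse symmetry found in \cite{Muc25}.
\end{remark}

\section{Residues}\label{sec:residues}

The weight that remains after taking residues at $\bp$ will be
\begin{equation}\label{eq:R}
R_{\bk}(z)=\frac{H_q(z,\bp;\B)}{(q)_\infty^{n-1}}\;\prod_{r,s}\frac1{(a_r/p_s)_{k_r}}\;
\prod_r\frac{(z/p_r)_\infty}{(a_r/z)_{k_r}}.
\end{equation}
We have $(a/z)_k=z^{-k}\prod_{0\le j<k}(z-aq^j)$ and $H_q(\bp;\B)=H_q(\A;\B)\prod_{r,s}(a_rb_s)_{k_r}$. Hence $R_{\bk}$ has a zero of order $K_1$ at the origin, and
\begin{equation}\label{eq:Rleading}
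\lim_{z\to0}z^{-K_1}R_{\bk}(z)=H_q(\A;\B)\prod_r\frac{(-a_r)^{-k_r}q^{-\binom{k_r}{2}}}{(q)_\infty}\;
\prod_{r,s}\frac{(a_rb_s)_{k_r}}{(a_r/p_s)_{k_r}}.
\end{equation}

\begin{proposition}\label{prop:residues}
Assume \eqref{eq:generic}. For every symmetric Laurent polynomial $g$ in $n$ variables,
\begin{equation}\label{eq:residues}
I(g)=\sum_{\bk\in\mathbb{Z}_{\ge0}^{n-1}}[z^0]\;g(z,\bp)\,R_{\bk}(z).
\end{equation}
\end{proposition}

The sum is finite, because a term vanishes once $K_1$ exceeds the degree of $g$ in $z^{-1}$.

\begin{proof}
Fix an integer $N\ge1$. In the region $q^N\le|z_1|,\dots,|z_n|\le1$, the only singular factors in \eqref{eq:I} are the one-variable functions $1/(a_r/z_i)_\infty$. By \eqref{eq:generic}, their poles in $z_i$ are simple, distinct and off the boundary circles. They are the points $a_rq^t$ with $0\le t<N$, and
\begin{equation}\label{eq:oneresidue}
\operatorname*{Res}_{z=a_rq^t}\frac{1}{z\,(a_r/z)_\infty}=\frac1{(q^{-t})_t\,(q)_\infty}.
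\end{equation}
Move the contours to $|z_i|=q^N$ one after another. This writes $I(g)$ as a sum of at most $(nN)^n$ terms. In each term, every variable is either integrated over the small circle or placed at a pole. If two variables are placed at $a_rq^t$ and $a_rq^{t'}$ with the same $r$, the term vanishes, because $(q^{t-t'})_\infty(q^{t'-t})_\infty=0$. There are only $n-1$ values of $r$, so in each remaining term at least one variable lies on the small circle.

\smallskip
\emph{Terms with exactly one variable on the circle.} Call this variable $z$. The others are placed, in some order, at $p_1,\dots,p_{n-1}$ for some $\bk\in\{0,\dots,N-1\}^{n-1}$. By symmetry the $n!$ terms with a given $\bk$ are equal, which cancels the factor $1/n!$. By \eqref{eq:oneresidue}, their sum is the integral against $\diff z/(2\pi\mathrm{i}z)$ of
\[
g(z,\bp)\,H_q(z,\bp;\B)\prod_r\frac1{(a_r/p_r)_{k_r}(q)_\infty}\;
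\prod_{r\ne s}\frac{(p_r/p_s)_\infty}{(a_r/p_s)_\infty}\;
\prod_r\frac{(z/p_r)_\infty(p_r/z)_\infty}{(a_r/z)_\infty}.
\]
Since $(p_r/y)_\infty/(a_r/y)_\infty=1/(a_r/y)_{k_r}$, this function is $g(z,\bp)R_{\bk}(z)$. It has no poles in $0<|z|\le q^N$, so the integral is the term of \eqref{eq:residues} indexed by $\bk$.

\smallskip
\emph{Terms with at least two variables on the circle.} It remains to show that their sum tends to $0$ as $N\to\infty$. In such a term write $z_i=q^{t_i}\zeta_i$, where either $t_i=N$ and $\zeta_i\in\mathbb{T}$, or $0\le t_i<N$ and $\zeta_i\in\{a_1,\dots,a_{n-1}\}$. Below, $C$ denotes constants that do not depend on $N$, on the $t_i$ or on the $\zeta_i$. We use the identity
\begin{equation}\label{eq:shift}
(q^{-t}u)_\infty=(-u)^t\,q^{-t(t+1)/2}\,(q/u)_t\,(1-u)\,(qu)_\infty\qquad(t\in\mathbb{Z}_{\ge0})
\end{equation}
to bound the factors of the integrand.
\begin{itemize}
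\item If $t_j\ge t_i$, take $t=t_j-t_i$ and $u=\zeta_i/\zeta_j$, so that $q\le|u|\le q^{-1}$. As $(z_j/z_i)_\infty=(q^t/u)_\infty$ is bounded, we get $|(z_i/z_j)_\infty(z_j/z_i)_\infty|\le C^Nq^{-(t_i-t_j)^2/2}$.
\item Take $t=t_i$ and $u=a_r/\zeta_i$. Then $u$ lies in a fixed compact subset of $\{q<|u|<q^{-1}\}$, so $(q/u)_t$ and $(qu)_\infty$ are bounded away from $0$. So is $1-u$, except when $\zeta_i=a_r$, and in that case it is the factor removed by taking the residue \eqref{eq:oneresidue}. Hence $1/(a_r/z_i)_\infty$ contributes at most $C^Nq^{t_i^2/2}$ in modulus.
\item Since $q^N\le|z_i|\le1$ for all $i$, we have $|g(\Z)H_q(\Z;\B)|\le C^N$.
\end{itemize}
The modulus of the term is therefore at most $C^Nq^E$, where
\[
E=\frac{n-1}2\sum_{i}t_i^2-\frac12\sum_{i<j}(t_i-t_j)^2=\sum_{i<j}t_it_j.
\]
Two of the $t_i$ equal $N$, so $E\ge N^2$. The sum of all these terms is at most $(nN)^nC^Nq^{N^2}$ in modulus, which tends to $0$.
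\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $M_{\lambda\mu}(\A,\B)=I\big(\sqf_\lambda(\Z|\A,\B)\,\sqf_\mu(\Zbar|\B,\A)\big)$. By \eqref{eq:scalar}, we must show that
\begin{equation}\label{eq:goal}
M_{\lambda\mu}(\A,\B)=\mathbf{1}_{\lambda=\mu}\,H_q(\A;\B)\prod_r
\frac{(q)_{\lambda_r-\lambda_{r+1}}}{(q)_\infty\,(a_rb_r)_{\lambda_r-\lambda_{r+1}}}.
\end{equation}
Both sides are holomorphic in $(q,\A,\B)$ on the open unit polydisc. For fixed $q\in(0,1)$, the pairs $(\A,\B)$ such that \eqref{eq:generic} holds for $\A$, and also for $\B$ in place of $\A$, form a nonempty open set. By the identity theorem, applied first in $(\A,\B)$ and then in $q$, it is enough to treat such parameters.

Propositions~\ref{prop:symmetry} and~\ref{prop:residues} give
\begin{equation}\label{eq:M}
M_{\lambda\mu}(\A,\B)=\sum_{\bk}[z^0]\;U_{\lambda,\bk}(z)\,V_{\mu,\bk}(z)\,R_{\bk}(z).
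\end{equation}
By Lemma~\ref{lem:order} and \eqref{eq:Rleading}, for all $r,s\in\{1,\dots,n\}$ we have
\[
U_{\lambda,\bk}(z)\,V_{\mu,\bk}(z)\,R_{\bk}(z)=O\big(z^{(\lambda_r-K_r)-(\mu_s-K_s)}\big).
\]
So the term of \eqref{eq:M} indexed by $\bk$ vanishes unless
\begin{equation}\label{eq:key}
\lambda_r-K_r\le\mu_s-K_s\qquad\text{for all } r,s\in\{1,\dots,n\}.
\end{equation}

Suppose that $M_{\lambda\mu}(\A,\B)\ne0$. Taking $r=s$ in \eqref{eq:key} gives $\lambda_r\le\mu_r$ for all $r$. The substitution $\Z\mapsto\Zbar$ in \eqref{eq:I} shows that $M_{\lambda\mu}(\A,\B)=M_{\mu\lambda}(\B,\A)$, so the opposite inequalities hold as well. Hence $\lambda=\mu$.

Now let $\lambda=\mu$. Then \eqref{eq:key} says that $\lambda_r-K_r$ does not depend on $r$, that is, $k_r=\lambda_r-\lambda_{r+1}$ for $r=1,\dots,n-1$. Thus a single term of \eqref{eq:M} survives, and it is the product of the limits \eqref{eq:leading} and \eqref{eq:Rleading}. The double products cancel, and we are left with
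\[
M_{\lambda\lambda}(\A,\B)=H_q(\A;\B)\prod_r
\frac{(-1)^{k_r}q^{\binom{k_r+1}2}(q^{-k_r})_{k_r}}{(q)_\infty\,(a_rb_r)_{k_r}}.
\]
Since $(-1)^kq^{\binom{k+1}2}(q^{-k})_k=(q)_k$, this is \eqref{eq:goal}. \qed

\subsection{Proof of Corollary~\ref{cor:basis}}

For $\sqf_\lambda$ we use the dimension count that \cite{Muc25} attributes to Scrimshaw. Let $\mathsf{Sym}_n^L$ be the space of symmetric polynomials in $n$ variables of degree at most $L$ in each variable. Its dimension is the number of $\lambda\in\mathbb{Y}_n$ with $\lambda_1\le L$. The corresponding $\sqf_\lambda$ lie in $\mathsf{Sym}_n^L$ by \eqref{eq:GT} and symmetry. They are linearly independent because the norms in \eqref{eq:main} are nonzero. So they form a basis of $\mathsf{Sym}_n^L$.

Next set $x_1=0$ in \eqref{eq:GT}, written for $n+1$ variables. Only patterns with $\nu^j_j=0$ for all $j$ remain, and for them $w_{j+1}=\sqF_{\nu^{j+1}/\nu^j}(x_{j+1}|\tau^{n-j}\A_n,\B_j)$. Therefore, as observed in \cite{Muc25}, $\sqf_\lambda(0,\X_n|\A_n,\B_n)$ equals $\sqF_\lambda(\X_n|\A_n,\B_n)$ if $\lambda_{n+1}=0$, and vanishes otherwise. Setting a variable to zero maps $\mathsf{Sym}_{n+1}^L$ onto $\mathsf{Sym}_n^L$. Hence the $\sqF_\lambda$ with $\lambda\in\mathbb{Y}_n$ and $\lambda_1\le L$ span $\mathsf{Sym}_n^L$, and by dimension they form a basis of it. Both claims follow, since $L$ is arbitrary. \qed

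\section{A concluding remark}\label{sec:conclusion}

At $\A=\B=0$, Theorem~\ref{thm:main} is the torus orthogonality of the $q$-Whittaker polynomials, which is usually derived from Macdonald's difference operator \cite[VI.9]{Mac95}. This classical case is an input to the proof in \cite{Muc25}, whereas here it is a consequence. It is reached only by analytic continuation, since for $\A=0$ the weight has no poles at which to take residues. The inhomogeneities thus make the problem easier: they create poles at exactly the points where the polynomials can be evaluated.

\begin{thebibliography}{Muc25}

\bibitem[BK24]{BK24}
A.~Borodin and S.~Korotkikh, \emph{Inhomogeneous spin $q$-Whittaker polynomials}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{33} (2024), no.~1, 1--68. arXiv:2104.01415.

\bibitem[BP18]{BP18}
A.~Borodin and L.~Petrov, \emph{Higher spin six vertex model and symmetric rational functions}, Selecta Math. (N.S.) \textbf{24} (2018), 751--874.

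\bibitem[BW21]{BW21}
A.~Borodin and M.~Wheeler, \emph{Spin $q$-Whittaker polynomials}, Adv. Math. \textbf{376} (2021), 107449. arXiv:1701.06292.

\bibitem[Gus94]{Gus94}
R.~A.~Gustafson, \emph{Some $q$-beta and Mellin--Barnes integrals on compact Lie groups and Lie algebras}, Trans. Amer. Math. Soc. \textbf{341} (1994), 69--119.

\bibitem[Kor24]{Kor24}
S.~Korotkikh, \emph{Representation theoretic interpretation and interpolation properties of inhomogeneous spin $q$-Whittaker polynomials}, Selecta Math. (N.S.) \textbf{30} (2024). arXiv:2204.06166.

\bibitem[Mac95]{Mac95}
I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[MP22]{MP22}
M.~Mucciconi and L.~Petrov, \emph{Spin $q$-Whittaker polynomials and deformed quantum Toda}, Comm. Math. Phys. \textbf{389} (2022), 1331--1416. arXiv:2003.14260.

\bibitem[Muc25]{Muc25}
M.~Mucciconi, \emph{Orthogonality of spin $q$-Whittaker polynomials}, arXiv:2502.00478 (2025).

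\bibitem[Sto00]{Sto00}
J.~V.~Stokman, \emph{On $BC$ type basic hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{352} (2000), 1527--1579. arXiv:q-alg/9707005.

\end{thebibliography}

\end{document}
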